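# The Dade–Glauberman–Nagao correspondence for nilpotent blocks is a graded Morita equivalence over $\mathbb Z_p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galois-equivariant character correspondences above the Dade–Glauberman–Nagao correspondence are known for blocks of defect zero and for blocks of central defect. We construct them for all nilpotent blocks, with arbitrary defect groups and at every prime. They come from one group-graded Morita equivalence over the $p$-adic integers. They therefore treat ordinary and Brauer characters simultaneously, and they preserve decomposition numbers, heights, vertices, local Schur indices and block relations of $\mathcal H$-triples.

## 1. Introduction

Let $k=\overline{\mathbb F}_p$, let $\mathcal O=W(k)$ be its ring of Witt vectors, and let $\Gamma\cong\mathbb Z$ be generated by the Frobenius automorphism $\sigma$ of $\mathcal O$. A *block* is a block idempotent over $\mathcal O$, and a bar denotes reduction modulo $p$. The sum $\tilde b$ of the distinct $\Gamma$-conjugates of a block $b$ has coefficients in $\mathbb Z_p$. Put $\mathcal H=\operatorname{Gal}(\overline{\mathbb Q}_p/\mathbb Q_p)$.

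**Setting.** Let $N\le M$ be normal subgroups of a finite group $G$, with $M/N$ a $p$-group. Let $b$ be an $M$-invariant **nilpotent** block of $N$ such that $\tilde b$ is $G$-invariant. Then $b$ is also a block of $M$. Let $D$ be a defect group of this block of $M$, and put
$$H=N_G(D),\qquad C=N\cap H,\qquad Q=N\cap D.$$
The Brauer correspondent $c$ of $b$ in $N_M(D)$ is also a block of $C$, and $G=NH$ (see §4). Write $\delta S=\{(s,s):s\in S\}$. For $N\le J\le G$ put
$$J_H=J\cap H,\qquad \Delta_J=(N\times C)\,\delta J_H\le J\times J_H .$$

The group $Q$ is a defect group of the block $b$ of $N$. If $Q=1$, then $b\mapsto c$ is the Dade–Glauberman–Nagao (DGN) correspondence.

### Previous results

* **Defect zero, $Q=1$.** Following Dade [Da2], Turull [Tu] constructed correspondences preserving fields of values and Schur indices over $\mathbb Q_p$ when $p\nmid|N|$. Ladisch [La] treated defect zero blocks and obtained Morita equivalences over $\mathbb F_p$ and over $\mathbb Q_p$. Fu [Fu, Theorem A] constructed $H\times\mathcal H$-equivariant bijections of Brauer characters that commute with restriction and preserve vertices modulo $N$. For block relations of modular triples see [MRR, FFZ].
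* **Central defect, $Q\le Z(M)$.** Navarro and Späth [NS, Theorem 5.13] obtained block isomorphisms of character triples for ordinary height zero characters of $M$. Chen [Ch1, Theorem A] recently proved the Galois-equivariant version, in connection with the reduction [Ch2] of the Alperin–McKay–Navarro conjecture.
* **Nilpotent blocks, without Galois action.** For $G$-invariant $b$ and sufficiently large coefficient rings, graded Morita equivalences follow from Külshammer–Puig [KP] and Puig–Zhou [PZ]. Rossi [Ro, §3] deduced relations of character triples. Zhang and Zhou [ZZ] treat certain inertial blocks with abelian defect groups.

### New results

**Theorem A.** *In the Setting there is a $\mathbb Z_p\Delta_G$-lattice $\mathbf X$ with the following properties.*

1. *For every $N\le J\le G$, the bimodule $\mathbf X_J=\operatorname{Ind}_{\Delta_J}^{J\times J_H}\mathbf X$ induces a $J/N$-graded Morita equivalence between $\mathbb Z_pJ\tilde b$ and $\mathbb Z_pJ_H\tilde c$.*
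2. *The subgroup $\delta C_H(N)$ acts trivially on $\mathbf X$.*
3. *For some $p$-subgroup $R\le H$, the lattice $\mathcal O\otimes\mathbf X$ is a direct summand of a sum of lattices induced from endo-permutation $\mathcal O\delta R$-lattices.*
4. *If $M\le J$ and $\mathcal O\otimes\mathbf X_J$ matches a block $\beta$ of $J$ with a block $\beta'$ of $J_H$, then $\operatorname{Br}_D(\beta)=\bar\beta'$. In particular $(\beta')^J=\beta$.*

Let $\theta$ and $\varphi$ be the unique irreducible Brauer characters of $N$ in $b$ and of $C$ in $c$. Write $\operatorname{Irr}(J|\tilde b)$ and $\operatorname{IBr}(J|\tilde b)$ for the irreducible characters in blocks covering a Galois conjugate of $b$.

**Theorem B.** *In the Setting there are bijections $\chi\mapsto\chi'$,*
$$\operatorname{Irr}(J|\tilde b)\to\operatorname{Irr}(J_H|\tilde c),\qquad \operatorname{IBr}(J|\tilde b)\to\operatorname{IBr}(J_H|\tilde c)\qquad(N\le J\le G),$$
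*with the following properties.*

1. *They commute with $H\times\mathcal H$, restriction and induction. They preserve decomposition numbers. Moreover $\theta'=\varphi$ and $\chi(1)/\theta(1)=\chi'(1)/\varphi(1)$.*
2. *Corresponding ordinary characters have the same field of values over $\mathbb Q_p$ and the same class in its Brauer group.*
3. *For Brauer characters, every vertex of $\chi'$ is a vertex of $\chi$. Corresponding blocks have a common defect group, and heights are preserved.*
4. *If $M\le J\trianglelefteq G$, then for every ordinary or Brauer character $\chi$ in the domain,*
$$(G_{\chi^{\mathcal H}},J,\chi)_{\mathcal H}\ \ge_b\ (H_{\chi'^{\mathcal H}},J_H,\chi')_{\mathcal H}.$$

The relation $\ge_b$ is recalled in §7.

Blocks with central defect groups are nilpotent. So Fu's theorem is contained in the case $Q=1$. Chen's theorem is contained in the case $Q\le Z(M)$, $J=M$; there Theorem A(2) shows that the fibres over $\operatorname{Irr}(Q)$ are preserved.

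To my knowledge, Theorems A and B are new for non-central $Q$. Compared with [Ch1], they also add, for central $Q$, the equivalence over $\mathbb Z_p$, the Schur indices, and the compatibility between ordinary and Brauer characters. Taking $N=M$ and $G=N\rtimes\operatorname{Aut}(N)_{\tilde b}$ gives Galois- and automorphism-equivariant bijections, with block relations, between any nilpotent block and its Brauer correspondent.

**Method.** We treat $\sigma$ as a group element of infinite order, and extend a Morita bimodule semilinearly to the stabiliser of $b$ in $H\times\Gamma$. Puig's theorem gives the extension over a subgroup of $p'$-index. Transfer arguments remove the $p$-part of the remaining obstruction, and Dade's fusion splitting removes the $p'$-part. Frobenius fixed points then give $\mathbf X$. For $p=2$ the usual determinant one bimodule need not extend (§8), so the bimodule has to be chosen with reference to $G$.

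## 2. Quoted results

We write $V(P)$ for the Brauer quotient, and $V\mid W$ if $V$ is isomorphic to a direct summand of $W$.

**(F1) Normal subgroups** [NT, Ch. 5, §5], [KP, 6.5]. Let $N\trianglelefteq J$, let $J/N$ be a $p$-group, and let $b$ be a $J$-invariant block of $N$. Then $b$ is a block of $J$. If $T$ is a defect group of it, then $J=NT$ and $T\cap N$ is a defect group of $b$ in $N$. If $b$ is nilpotent in $N$, it is nilpotent in $J$. For an arbitrary normal subgroup, a defect group of a block meets that subgroup in a defect group of some covered block.

**(F2) Puig's theorem** [Pu], [Li, §8.11]. Let $i$ be a source idempotent of a nilpotent block of $J$ with defect group $T$. Then $i\mathcal OJi\cong\operatorname{End}_{\mathcal O}(V)\otimes\mathcal OT$ as interior $T$-algebras, where $V$ is an indecomposable endo-permutation lattice of rank prime to $p$.

**(F3) Green's theorem** [Th, §23]. If a subgroup contains a normal subgroup of $p$-power index, then induction from it preserves indecomposability of $\mathcal O$-lattices.

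**(F4) Defect theory** [Th, §18]. Let $A$ be a $J$-algebra with $A^J$ local. Its maximal local pointed groups $T_\gamma$ are $J$-conjugate, and $1\in\operatorname{Tr}_T^J(A^TiA^T)$ for $i\in\gamma$.

**(F5) Endo-permutation modules** [Da1], [Th, §§27–29]. On permutation modules the Brauer construction is transitive and commutes with tensor products. If $\Omega$ is an endo-permutation $P$-module, then $\operatorname{End}(\Omega)(P)$ is zero or a full matrix algebra over $k$. It is nonzero if $\Omega$ has rank prime to $p$, and equals $k$ if $\Omega$ is also indecomposable.

Let $P$ be abelian, and let $\omega_S$ be the augmentation ideal of $k[P/S]$. The Dade group of $P$ over $k$ is the direct sum of the groups $\langle[\omega_S]\rangle$ with $|P:S|>2$. Such a summand has order $2$ if $P/S$ is cyclic, and is infinite otherwise. The direct sum of two modules with the same class is endo-permutation.

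**(F6) Frobenius descent** [Fo, A.1.2.6]. If $\Gamma$ acts semilinearly on a free $\mathcal O$-module $V$ of finite rank, then $\mathcal O\otimes_{\mathbb Z_p}V^\Gamma\to V$ is an isomorphism.

Finally, let $\Theta$ be the group of $p$-power roots of unity in $\mathcal O$. It is $\{\pm1\}$ if $p=2$ and trivial otherwise. Hence
$$\lambda^n=\lambda\quad\text{whenever $\lambda:P\to\mathcal O^\times$ is a character of a $p$-group and $p\nmid n$.}\tag{2.1}$$

## 3. Semilinear fusion splitting

The next lemma is a form of Dade's fusion splitting theorem; compare [Tu, Theorem 4.5] and [Fu, Theorem 4.2]. We include a proof over $k$, following the known strategy of passing to the centre.

For a nonzero $kP$-module $\Omega$, let $\mathcal N(\Omega)$ be the group of semilinear bijections of $\Omega$ that normalise the image of $P$.

**Lemma 3.1.** *Let $\Omega$ be an endo-permutation $kP$-module with $\operatorname{End}(\Omega)(P)\ne0$. Write $\operatorname{End}(\Omega)(P)=\operatorname{End}_k(\Omega[P])$. Then $\mathcal N(\Omega)$ acts semilinearly on $\Omega[P]$, with unchanged field automorphisms, in such a way that $\operatorname{Aut}_{kP}(\Omega)$ acts through $\operatorname{Br}_P$.*

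*Proof.* We use induction on $|P|$. Factoring out the kernel of the action does not change the Brauer quotient, so assume that $P\neq1$ acts faithfully. Put $P_1=Z(P)$.

By (F5), the class of $\Omega|_{P_1}$ is uniquely $\sum n_S[\omega_S]$, with $n_S\in\{0,1\}$ when $P_1/S$ is cyclic. Put $V=\bigotimes_S\omega_S^{\otimes n_S}$, using duals for negative exponents. Then $\operatorname{End}(V)(P_1)=k$.

An element $\phi\in\mathcal N(\Omega)$ induces automorphisms $\alpha$ of $P_1$ and $\tau$ of $k$. The modules $\omega_S$ are defined over $\mathbb F_p$, so uniqueness gives $n_{\alpha(S)}=n_S$. The natural $\tau$-semilinear maps $\omega_S\to\omega_{\alpha(S)}$ therefore define an action of $\mathcal N(\Omega)$ on $V$ with $\phi(zv)=\alpha(z)\phi(v)$. In this action, linear elements centralising $P_1$ act trivially. Hence $\mathcal N(\Omega)$ acts semilinearly on
$$\Omega_1=\operatorname{Hom}_k(V,\Omega)(P_1).$$

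The algebra $\operatorname{End}(V\oplus\Omega)(P_1)$ is a full matrix algebra whose corner at $V$ is $k$. So composition identifies $\operatorname{End}(\Omega)(P_1)$ with $\operatorname{End}_k(\Omega_1)$. Both $P$ and $\operatorname{Aut}_{kP}(\Omega)$ act on $\Omega_1$ through $\operatorname{Br}_{P_1}$. The group $P_1$ acts by scalars, hence trivially.

Thus $\Omega_1$ is an endo-permutation $k[P/P_1]$-module with $\operatorname{End}(\Omega_1)(P/P_1)=\operatorname{End}(\Omega)(P)$. Compose the homomorphism $\mathcal N(\Omega)\to\mathcal N(\Omega_1)$ with the action given by induction. ∎

## 4. Equivariant bimodules over $p$-subgroups

### 4.1 Notation

The blocks ${}^\tau b$ of $M$, for $\tau\in\Gamma$, all have defect group $D$, and $G$ permutes them. The Frattini argument and (F1) give $G=MH=NH$.

Put $K=C_N(D)$. The block $\bar c=\operatorname{Br}_D(b)$ of $N_M(D)=CD$ lies in $kK$. It is the sum of a $D$-orbit of blocks of $C$, and this orbit is a singleton because $\operatorname{Br}_D(c)\ne0$. So $c$ is a block of $C$, with defect group $Q$. As a block of $CD$ it is nilpotent, being the Brauer correspondent of a nilpotent block.

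The group $H\times\Gamma$ acts on $\mathcal OG$. Distinct conjugates of $b$ have orthogonal nonzero images under $\operatorname{Br}_D$. So $b$ and $c$ have the same stabiliser $\hat H$ in $H\times\Gamma$, and $\hat H$ projects onto $H$. Put
$$A=\mathcal ONb,\quad B=\mathcal OCc,\quad H_0=\hat H\cap H,\quad Z=C_H(N),\quad L=CDZ .$$
The groups $H_0$, $Z$ and $L$ are normal in $\hat H$, and $L\le H_0$.

Let $\mathcal T$ be the set of $p$-subgroups $T$ with $D\le T\le H_0$ and $\operatorname{Br}_T(b)\ne0$. It is closed under $\hat H$-conjugation and under passing to subgroups containing $D$. For $T\in\mathcal T$ we have $T\cap N=Q$ and
$$A(T)=kC_N(T)\operatorname{Br}_T(b)=B(T).$$
By (F1), $b$ and $c$ are nilpotent blocks of $NT$ and $CT$ with defect group $T$.

A *matched pair* for $T$ is a pair of primitive idempotents $i\in A^T$, $j\in B^T$ whose images in $A(T)=B(T)$ are nonzero and conjugate. Matching is a bijection between the local points of $T$ on $A$ and on $B$. By (F4), all matched pairs of points are conjugate under $N_C(T)$.

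**Lemma 4.1.** *Let $T'\le T$ be in $\mathcal T$, and let $(i,j)$ be matched for $T$. There is a matched pair $(i',j')$ for $T'$ with $i'\in iAi$ and $j'\in jBj$.*

*Proof.* We may assume $T'\trianglelefteq T$. Put $A_1=A(T')=B(T')$. Considering orbit sums shows that $\operatorname{Br}_{T'}$ maps both $A^T$ and $B^T$ onto $A_1^T$. So $\operatorname{Br}_{T'}(i)$ and $\operatorname{Br}_{T'}(j)$ are primitive in $A_1^T$. Their images in the quotient $A(T)$ of $A_1^T$ are nonzero and conjugate, so they are themselves conjugate. Now decompose $i$ in $A^{T'}$ and $j$ in $B^{T'}$, and apply Krull–Schmidt in $A_1$. ∎

### 4.2 Equivariant bimodules

We consider $\mathcal O$-free bimodules of finite rank over the algebras $A$, $B$ and $\mathcal OQ$. Let $S\le\hat H$, with $S\cap N=Q$ whenever $\mathcal OQ$ is involved. An *$S$-bimodule* is a bimodule $X$ with an additive action of $S$ such that
$$s(axa')={}^sa\,s(x)\,{}^sa'\quad(s\in S),\qquad s(x)=sxs^{-1}\quad(s\in S\cap N).$$
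For example, if $S\le H_0$, an $S$-bimodule over $(A,B)$ is a lattice for $(N\times C)\delta S$.

Tensor products and $\mathcal O$-duals of $S$-bimodules are $S$-bimodules. The inverse of a Morita bimodule $X$ is $X^*$. The Morita isomorphisms are $S$-equivariant, because the standard symmetrising forms are. For $h\in\hat H$, transport of structure gives an ${}^hS$-bimodule ${}^hX$. We abbreviate $\otimes_{\mathcal OQ}$ to $\otimes_Q$.

**Lemma 4.2.** *Suppose $T=S\cap H\in\mathcal T$. An $S$-action on an $(A,B)$-bimodule in which $T\cap Z$ acts trivially extends uniquely to a $CZS$-action in which $Z$ acts trivially.*

*Proof.* Letting $C$ act by conjugation extends the action to $CS$. We must show that $Z_1=CS\cap Z=CT\cap Z$ acts trivially.

The subgroup $Z_1\cap C\le Z(N)$ is central in $Z_1$ and has $p$-power index. Hence $Z_1=O_p(Z_1)\times O_{p'}(Z_1)$, with $O_{p'}(Z_1)\le Z(N)$. The first factor is normal in $CT$, so it lies in the defect group $T$.

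The second factor commutes with $D$, since both are normal in $CT$ and their orders are coprime. For $z$ in this factor, $zb=\omega b$ and $zc=\omega'c$ for $p'$-roots of unity $\omega,\omega'$. Applying $\operatorname{Br}_D$ gives $\omega=\omega'$, so $zxz^{-1}=x$. ∎

For $T\in\mathcal T$ and an $\mathcal OT$-lattice $V$, let $\langle V\rangle=V\otimes\mathcal OQ$ be the $T$-bimodule over $(\mathcal OQ,\mathcal OQ)$ with
$$u(v\otimes w)u'=uv\otimes uwu',\qquad t(v\otimes w)=tv\otimes{}^tw\qquad(u,u'\in Q,\ t\in T).$$
It is $\operatorname{Ind}_{\delta T}^{(Q\times Q)\delta T}V$. The construction commutes with restriction within $\mathcal T$, and
$$\langle V\rangle\otimes_Q\langle W\rangle\cong\langle V\otimes W\rangle,\qquad \langle V\rangle^*\cong\langle V^*\rangle,\qquad\langle V\rangle\otimes_Q\mathcal O\cong V .$$
By (F3), every summand of $\langle V\rangle$ has the form $\langle V_1\rangle$.

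Let $i\in A^T$ be primitive with $\operatorname{Br}_T(i)\ne0$. Then
$$A\mid Ai\otimes_QiA\quad\text{as $T$-bimodules.}\tag{4.1}$$
Indeed, (F4) gives $b=\operatorname{Tr}_T^{NT}(\sum_\nu a_\nu ia_\nu')$ with $a_\nu,a'_\nu\in A^T$. The $NT$-fixed element $\sum_{n\in N/Q}\sum_\nu na_\nu i\otimes ia'_\nu n^{-1}$ then splits the multiplication map. The same holds for $B$.

### 4.3 Frames and admissible bimodules

A *frame* for $(A,T,i)$ is a Morita $T$-bimodule $Y$ over $(A,\mathcal OQ)$ with $iY\cong\langle V\rangle$ for some $V$. This condition depends only on the point of $i$. The frame is *normalised* if $\det V=1$.

**Lemma 4.3.** *The following hold for $A$, and likewise for $B$.*

1. *There is a frame $Y$ for which $V$ is indecomposable and endo-permutation, of rank prime to $p$.*
2. *The frames are the $Y\otimes_Q\langle\lambda\rangle$ with $\lambda\in\operatorname{Hom}(T,\mathcal O^\times)$. Up to isomorphism exactly one is normalised, and $T\cap Z$ acts trivially on it.*
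3. *If $T'\le T$ is in $\mathcal T$ and $i'\in(iAi)^{T'}$ is primitive with $\operatorname{Br}_{T'}(i')\neq0$, then $Y$ is a frame for $(A,T',i')$.*
4. *The group $D$ has exactly one local point on $iAi$.*

*Proof.* (1) Put $J=NT$, $\Delta_1=(N\times Q)\delta T$ and $\Delta_2=(Q\times Q)\delta T$. The $\Delta_1$-lattice $Ai$ is indecomposable, and it induces to the $(J\times T)$-lattice $\mathcal OJi$. By (F3), $i$ is a source idempotent of $\mathcal OJb$.

With $V$ as in (F2), the bimodule
$$\hat Y=\mathcal OJi\otimes_{i\mathcal OJi}(V\otimes\mathcal OT)$$
is a Morita $(\mathcal OJb,\mathcal OT)$-bimodule with $i\hat Y\cong\operatorname{Ind}_{\delta T}^{T\times T}V$. As in (4.1), we have $\hat Y\mid\mathcal OJi\otimes_{\mathcal OT}i\hat Y$. So $\hat Y$ is relatively $\delta T$-projective. It is indecomposable, so (F3) gives
$$\hat Y\cong\operatorname{Ind}_{\Delta_1}^{J\times T}Y=Y\otimes_Q\mathcal OT$$
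for some $\Delta_1$-lattice $Y$.

Being a summand of the restriction of $\hat Y$, the lattice $Y$ is free as a right $\mathcal OQ$-module. The isomorphism $\mathcal OJb\to\operatorname{End}_{(\mathcal OT)^{\rm op}}(\hat Y)$ is $T/Q$-graded. In degree one it gives $A\cong\operatorname{End}_{(\mathcal OQ)^{\rm op}}(Y)$. Thus $Y$ is a Morita bimodule.

The $\Delta_2$-lattices $iY$ and $\langle V\rangle$ induce to the same indecomposable $(T\times T)$-lattice. By Mackey's formula, $\langle V\rangle$ is a summand of
$$\operatorname{Ind}_{\Delta_2\cap{}^x\Delta_2}^{\Delta_2}\operatorname{Res}\,{}^x(iY)$$
for some $x\in1\times T$. Now $\langle V\rangle$ has vertex $\delta T$, and $\Delta_2\cap{}^x\Delta_2$ contains $Q\times Q$. Hence $x$ normalises $\Delta_2$, and so also $\Delta_1$, and $\langle V\rangle\cong{}^x(iY)$. Replacing $Y$ by ${}^xY$ gives a frame.

(2) Let $Y_1$ be another frame, with $iY_1\cong\langle V_1\rangle$. The bimodule $Y^*\otimes_AY_1$ is a Morita self-equivalence of the local algebra $\mathcal OQ$, so it has rank $|Q|$. By (4.1) it is a summand of $\langle V^*\otimes V_1\rangle$. It is therefore $\langle\lambda\rangle$ with $\lambda$ of rank one. Conversely, each $Y\otimes_Q\langle\lambda\rangle$ is a frame. By (2.1), $\det(V\otimes\lambda)=\lambda\det V$, so exactly one frame is normalised.

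For any frame we have
$$iAi\cong\operatorname{End}(V)\otimes\mathcal OQ\quad\text{as $T$-algebras.}\tag{4.2}$$
So $T\cap Z$ acts on $V$ by scalars, which are trivial if $\det V=1$. It then acts trivially on $iY$, and hence on $Y=A\cdot iY$.

(3) The $T'$-bimodule $i'Y$ is a summand of $\langle V|_{T'}\rangle$.

(4) By (4.2) and (F5), $(iAi)(D)$ is a nonzero matrix algebra over the local algebra $kC_Q(D)$. ∎

A Morita $T$-bimodule $X$ over $(A,B)$ is *admissible on $T$* if $iXj\cong\langle W\rangle$ for some lattice $W$ and some matched pair $(i,j)$. By the conjugacy of matched pairs, the condition then holds for every matched pair.

**Lemma 4.4.** *Let $(i,j)$ be matched for $T$. Let $Y,Y'$ be frames for $(A,T,i)$ and $(B,T,j)$, with lattices $V,V'$.*

1. *The admissible $T$-bimodules are, up to isomorphism and without repetition,*
$$X_\lambda=Y\otimes_Q\langle\lambda\rangle\otimes_QY'^*,\qquad\lambda\in\operatorname{Hom}(T,\mathcal O^\times).$$
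*For $X_\lambda$, the lattice $W=V\otimes\lambda\otimes V'^*$ is endo-permutation, with $\operatorname{End}(W)(T)=k$ and $\det W=\lambda\det V(\det V')^{-1}$.*
2. *Let $X$ be an $S$-bimodule, where $CT\le S\le H_0$ and $p\nmid|S:CT|$. If $X$ is admissible on $T$, then it is admissible on every member of $\mathcal T$ contained in $S$.*

*Proof.* (1) We have $iX_\lambda j\cong\langle V\otimes\lambda\otimes V'^*\rangle$. The assertions about $W$ follow from (F5) and (2.1), and the determinant distinguishes the $X_\lambda$.

Conversely, let $X$ be admissible. Then $Y^*\otimes_AX\otimes_BY'$ has rank $|Q|$. By (4.1) for $A$ and for $B$, it is a summand of $\langle V^*\otimes W\otimes V'\rangle$. So it is some $\langle\lambda\rangle$.

(2) Admissibility passes to subgroups in $\mathcal T$ by Lemma 4.1, and to $S$-conjugates by transport of structure. A member $T'\le S$ of $\mathcal T$ is $S$-conjugate into $CT$ by Sylow's theorem. Since $\operatorname{Br}_{T'}(c)\ne0$, it is then conjugate into the defect group $T$. ∎

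## 5. Extension to $\hat H$

We construct a Morita $\hat H$-bimodule over $(A,B)$ in four steps. Cohomology is that of abstract groups, and corestriction is used only for subgroups of finite index.

### Step 1. A subgroup of $p'$-index

Let $P/C$ be a Sylow $p$-subgroup of $H/C$. Put $P_0=P\cap H_0$ and $\hat P=(P\times\Gamma)\cap\hat H$. Then $|H_0:P_0|$ and $|\hat H:\hat P|=|H:P|$ are prime to $p$, and $\hat P/P_0$ is infinite cyclic.

Let $R$ be a defect group of $c$ in $P_0$. Then $R\in\mathcal T$ and $P_0=CR$. Fix a matched pair $(i,j)$ for $R$, and let $Y,Y'$ be the normalised frames.

By (F4) and the Frattini argument, some $f\in\hat P$ generates $\hat P/P_0$, normalises $R$ and fixes the point of $j$. It then fixes the point of $i$. Put $\hat R=R\rtimes\langle f\rangle$.

Uniqueness of normalised frames gives ${}^fY\cong Y$ and ${}^fY'\cong Y'$ as $R$-bimodules. Since $f$ has infinite order, any choice of these isomorphisms makes $Y$ and $Y'$ into $\hat R$-bimodules. Put
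$$\Pi=CZ\hat R,\qquad\Pi_0=\Pi\cap H=LR,\qquad m=|\hat H:\Pi| .$$
Then $p\nmid m$. By Lemmas 4.2 and 4.3(2), $Y\otimes_QY'^*$ is a $\Pi$-bimodule on which $Z$ acts trivially.

### Step 2. An $\hat H$-stable bimodule

Choose a matched pair $(i_0,j_0)$ for $D$ below $(i,j)$, using Lemma 4.1. Let $I$ be the stabiliser in $\hat H$ of the point of $j_0$. Then $\hat H=CI$ by (F4), and $\hat R\le I$ by Lemma 4.3(4). Also $Z\le I$.

Put $\Lambda=\operatorname{Hom}(D/(D\cap Z),\mathcal O^\times)$. By Lemmas 4.2–4.4, the $L$-bimodules that are admissible on $D$ and have trivial $Z$-action are exactly
$$X_\lambda=Y\otimes_Q\langle\lambda\rangle\otimes_QY'^*\qquad(\lambda\in\Lambda).$$
The group $\hat H/L$ permutes their isomorphism classes, and $\Pi$ fixes that of $X_1$. For $g\in\hat H/\Pi$, define $\lambda_g\in\Lambda$ by ${}^gX_1\cong X_{\lambda_g}$.

The determinant in Lemma 4.4(1), computed at $(i_0,j_0)$, is $I$-equivariant. Hence
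$${}^hX_\lambda\cong X_{{}^h\lambda\cdot\lambda_h},\qquad\lambda_{hg}={}^h\lambda_g\cdot\lambda_h\qquad(h\in I).\tag{5.1}$$
Put $\mu=\prod_{g\in\hat H/\Pi}\lambda_g$. For $h\in I$, equations (5.1) and (2.1) give $\mu={}^h\mu\cdot\lambda_h^m={}^h\mu\cdot\lambda_h$. So $X_\mu$ is $I$-stable, and therefore $\hat H$-stable.

We next extend $X_\mu$ to $\Pi$. Put $\hat R_g=\hat R\cap{}^g\Pi$. Since $\lambda_r=1$ for $r\in\hat R$, (5.1) gives
$$\mu=\prod_{g\in\hat R\backslash\hat H/\Pi}\ \prod_{r\in\hat R/\hat R_g}{}^r\lambda_g.\tag{5.2}$$
The bimodule $X_{\lambda_g}\cong{}^gX_1$ extends to ${}^g\Pi$. So
$$(Y^*\otimes_AX_{\lambda_g}\otimes_BY')\otimes_Q\mathcal O$$
is a semilinear module of rank one for $\hat R_g/(R\cap Z)$, on which $D$ acts by $\lambda_g$. It defines a class in $H^1(\hat R_g/(R\cap Z),\mathcal O^\times)$.

Corestrict this class to $\hat R/(R\cap Z)$. As $D$ is normal in $\hat R$, the resulting class restricts on $D$ to the inner product in (5.2). Hence $\mu$ extends to a semilinear rank one module $\hat\mu$ for $\hat R/(R\cap Z)$.

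Define $\langle\hat\mu\rangle$ by the formulas of §4.2, and put
$$X=Y\otimes_Q\langle\hat\mu\rangle\otimes_QY'^* .$$
By Lemma 4.2, $X$ carries a $\Pi$-action $\rho$ with $Z$ acting trivially. It is admissible on $R$, and its restriction to $L$ is $\hat H$-stable.

### Step 3. The $p'$-part of the obstruction

Let $\mathcal E$ be the group of pairs $(h,\phi)$, where $h\in\hat H$ and $\phi$ is an additive bijection of $X$ with
$$\phi(axa')={}^ha\,\phi(x)\,{}^ha',\qquad\phi\rho(l)\phi^{-1}=\rho({}^hl)\quad(l\in L).$$
By Step 2 there is an exact sequence
$$1\to U\to\mathcal E\to\hat H\to1,\qquad U=(Z(B)^D)^\times,$$
where $U$ acts on $X$ by right multiplication. We regard $\rho$ as a section over $\Pi$. The subgroup $\rho(L)$ is normal in $\mathcal E$.

Using Teichmüller representatives, write $U=k^\times\times U_1$ with $U_1=1+\operatorname{rad}(Z(B)^D)$. The abelian group $U_1$ contains $\Theta$, and it is uniquely $m$-divisible by Hensel's lemma. We shall extend the projection $U\to k^\times$ to a crossed homomorphism on $\mathcal E/\rho(L)$.

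Let $e$ be the block of $K$ with $\operatorname{Br}_D(j_0)\in kK\bar e$. It is covered by $c$, so its defect group is $Q\cap K=C_Q(D)$, which is central in $K$. Thus $kK\bar e$ has a unique simple module. With $\mathfrak r=\operatorname{rad}(kK\bar e)$, the quotient
$$E=kK\bar e/\mathfrak r$$
is a full matrix algebra, and $I$ is the stabiliser of $e$ in $\hat H$. Conjugating $i_0$ and $j_0$ within their points, we may assume $i_0\in eAe$ and $j_0\in eBe$. Write $i_0Xj_0\cong\langle W_0\rangle$, and put $\Omega=\bar e\bar X\bar e$, with $D$ acting through $\rho$.

*The $kD$-module $\Omega$ is endo-permutation.* Since $D\trianglelefteq CD$, the kernel of $\operatorname{Br}_D$ on $B^D$ lies in the radical. So $e$ is an orthogonal sum of $(B^D)^\times$-conjugates of $j_0$, and $Xe\cong(Xj_0)^{\oplus n}$ for some $n$. By (4.1), as $\mathcal OD$-lattices,
$$Xj_0\ \mid\ Ai_0\otimes_Q\langle W_0\rangle\cong Ai_0\otimes_{\mathcal O}W_0\ \mid\ \mathcal ON\otimes_{\mathcal O}W_0 ,$$
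where $D$ acts on $N$ by conjugation. So $\Omega$ is a summand of the tensor product of $\bar W_0$ with a permutation module, which proves the claim.

*The bimodule $\Omega[D]$.* We have $i_0\Omega j_0\cong\bar W_0\otimes kQ$ and $\operatorname{End}(W_0)(D)=k$. Hence
$$\operatorname{End}(i_0\Omega j_0)(D)\cong\operatorname{End}(kQ)(D)=\operatorname{End}_k(kC_Q(D)),\tag{5.3}$$
compatibly with right multiplication by $C_Q(D)$. In particular Lemma 3.1 applies to $\Omega$.

Left and right multiplication make $\Omega[D]$ a bimodule over $(eAe)(D)=kK\bar e=(eBe)(D)$. Put $\Sigma=\Omega[D]/\Omega[D]\mathfrak r$, which is nonzero. By (5.3), $\operatorname{Br}_D(i_0)\,\Omega[D]\,\operatorname{Br}_D(j_0)$ is the regular right $kC_Q(D)$-module. Since $C_Q(D)$ acts trivially on $\Sigma$ from the right, $\operatorname{Br}_D(i_0)\,\Sigma\,\operatorname{Br}_D(j_0)$ has dimension at most one.

Each of these two idempotents generates $kK\bar e$ as an ideal. So $\Sigma$ is a simple bimodule, and we may fix a bimodule isomorphism $\Sigma\cong E$.

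*The crossed homomorphism.* Let $(h,\phi)\in\mathcal E$ with $h\in I$. Then $\phi$ induces an element of $\mathcal N(\Omega)$, and so acts on $\Omega[D]$ by Lemma 3.1. This action is semilinear, and it conjugates the action of $(x,y)\in K\times K$ to that of $({}^hx,{}^hy)$. It therefore passes to $\Sigma\cong E$, where by Schur's lemma it has the form
$$y\longmapsto\varepsilon(h,\phi)\cdot{}^hy,\qquad\varepsilon(h,\phi)\in k^\times.\tag{5.4}$$
The map $\varepsilon$ is a crossed homomorphism. On $U$ it is the projection to $k^\times$, and it is trivial on $\rho(K)$ and $\rho(Z)$.

The group $CD\cap I$ fixes a source point of the nilpotent block $c$ of $CD$. So it induces a $p$-group of automorphisms of $D$. Also $C_M(D)/K$ is a $p$-group. Since $L\cap I=Z(CD\cap I)$, it follows that $(L\cap I)/KZ$ is a $p$-group. Thus $\varepsilon$ is trivial on $\rho(L\cap I)$. As $\hat H=LI$, we may regard $\varepsilon$ as a crossed homomorphism on $\mathcal E/\rho(L)$.

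The subgroup $\mathcal E_1=\varepsilon^{-1}(1)$ of $\mathcal E$ contains $\rho(L)$ and is an extension of $\hat H$ by $U_1$. Replace $\rho(s)$ by $\varepsilon(\rho(s))^{-1}\rho(s)$ for $s\in\Pi$. This does not change $\rho$ on $\Pi_0$, since $\Pi_0/L$ is a $p$-group acting trivially on $k$. Now $\rho(\Pi)\le\mathcal E_1$.

### Step 4. The $p$-part of the obstruction

The extension $\mathcal E_1/\rho(L)$ of $\hat H/L$ by $U_1$ splits over $\Pi/L$. Its class is therefore killed by $m$, and so it is zero. Choose a homomorphic section $\pi:\hat H\to\mathcal E_1$ extending $\rho|_L$. We adjust $\pi$ so that it is admissible on $R$, writing cohomology additively.

On $\Pi$ we have $\pi=\zeta\rho$ with $\zeta\in Z^1(\Pi/L,U_1)$. Multiply $\pi$ by a cocycle representing $-m^{-1}\operatorname{cor}_\Pi^{\hat H}[\zeta]$. Then $\operatorname{cor}_\Pi^{\hat H}[\zeta]=0$.

For $g\in\hat H$ put $\Pi_g=\Pi_0\cap{}^g\Pi=\Pi_0\cap{}^g\Pi_0$. Then $\Pi_g=LT$, where $T=R\cap\Pi_g\in\mathcal T$. On ${}^g\Pi$ define
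$$\rho_g(s)=\pi(g)\rho(g^{-1}sg)\pi(g)^{-1},$$
so that $\pi={}^g\zeta\cdot\rho_g$ there. The action $\rho_g$ is admissible on ${}^gR$. By Lemma 4.4(2), both $\rho$ and $\rho_g$ are admissible on $T$.

These two actions agree on $D$. So Lemma 4.4(1), applied to $T$ and to $D$, gives a character $\nu:T/D\to\Theta$ and an element $u\in U$ with
$$\rho_g(t)=\nu(t)\,u\rho(t)u^{-1}\qquad(t\in T).$$
Scalars commute with $\rho(T)$, so we may take $u\in U_1$. Since $\rho_g=\rho$ on $L$, the character $\nu$ is trivial on $T\cap L$. Hence the restrictions of ${}^g[\zeta]$ and $[\zeta]$ to $\Pi_g/L$ differ by a class coming from $H^1(\Pi_g/L,\Theta)$.

Modulo the image of $H^1(\Pi_0/L,\Theta)$, Mackey's formula now gives
$$0=\sum_{g\in\Pi_0\backslash\hat H/\Pi}\operatorname{cor}_{\Pi_g}^{\Pi_0}\operatorname{res}_{\Pi_g}{}^g[\zeta]\equiv\sum_g|\Pi_0:\Pi_g|\operatorname{res}_{\Pi_0}[\zeta]=m\operatorname{res}_{\Pi_0}[\zeta].$$
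Multiplication by $m$ is bijective on $\Theta$ and on $U_1$, so $\operatorname{res}_{\Pi_0}[\zeta]$ lies in that image. Thus $\pi|_R$ is $U$-conjugate to the product of $\rho|_R$ with a linear character of $R/D$, and is admissible. We have proved:

**Proposition 5.1.** *The action $\pi$ makes $X$ a Morita $\hat H$-bimodule over $(A,B)$. It is admissible on $R$, the group $Z$ acts trivially, and $\varepsilon\circ\pi=1$.*

## 6. Proof of Theorem A

Induce the action $\pi$ from $\hat H$ to $H\times\Gamma$. This gives
$$\tilde X=\bigoplus_{\tau\in\Gamma/\Gamma_b}{}^\tau X,$$
a Morita $(\mathcal ON\tilde b,\mathcal OC\tilde c)$-bimodule. It is an $\mathcal O\Delta_G$-lattice with a commuting semilinear action of $\Gamma$. Put $\mathbf X=\tilde X^\Gamma$. By (F6), $\mathcal O\otimes\mathbf X\cong\tilde X$.

**Part (1).** Since $\mathcal O$ is faithfully flat over $\mathbb Z_p$, the lattice $\mathbf X$ is a Morita $(\mathbb Z_pN\tilde b,\mathbb Z_pC\tilde c)$-bimodule. We now use the standard argument of Marcus [Ma]. As a right module, $\mathbf X_J\cong\mathbf X\otimes_{\mathbb Z_pC}\mathbb Z_pJ_H$ is a progenerator for $\mathbb Z_pJ_H\tilde c$. The map from $\mathbb Z_pJ\tilde b$ to its endomorphism ring is $J/N$-graded and bijective in degree one. Every homogeneous component of $\mathbb Z_pJ\tilde b$ contains a unit, so the map is bijective.

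**Part (2).** This follows from Proposition 5.1.

**Part (3).** Write $iXj\cong\langle W\rangle$, with $W$ an endo-permutation $\mathcal OR$-lattice. By (4.1),
$$X\ \mid\ Ai\otimes_Q\langle W\rangle\otimes_QjB\ \mid\ \operatorname{Ind}_{\delta R}^{(N\times C)\delta R}W .$$
The subgroup $(N\times C)\delta R$ has $p'$-index $|H_0:P_0|$ in $(N\times C)\delta H_0$. So $X$, as a lattice for the latter group, is also a summand of the lattice induced from $W$. Finally, $\tilde X$ is a sum of lattices induced from Galois conjugates of $X$. This proves (3).

**Part (4).** Let $G_0=NH_0$ be the stabiliser of $b$ in $G$. Suppose first that $M\le J\le G_0$. The relevant bimodule is $\mathcal OJ\otimes_{\mathcal ON}X$, with $(g\otimes x)h=gh\otimes h^{-1}(x)$. Let $\beta\in\mathcal OJb$ and $\beta'\in\mathcal OJ_Hc$ be central idempotents that act equally on it.

Put $K_J=C_J(D)\cap I$. For $t\in K_J$, write the components of $\beta$ in $t\mathcal ON$ and of $\beta'$ in $t\mathcal OC$ as $ta_t$ and $ta'_t$. Then $a_t\in A^D$ and $a_t'\in B^D$. Comparing components in $\beta(1\otimes x)=(1\otimes x)\beta'$ gives $a_tx=t^{-1}(x)a'_t$. Hence
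$$(ea_te)\,x=t^{-1}(x)\,(ea'_te)\qquad(x\in eXe).$$
Modulo $p$, this is an identity between $D$-endomorphisms of $\Omega$. It therefore holds on $\Omega[D]$ and on $\Sigma\cong E$. Evaluate it at $1\in E$, using (5.4) and $\varepsilon\circ\pi=1$. We get
$$\operatorname{Br}_D(a_t)\bar e\equiv\operatorname{Br}_D(a'_t)\bar e\pmod{\mathfrak r}.$$

The idempotent $\operatorname{Br}_D(\beta)$ is central in $kC_J(D)$, so
$$\operatorname{Br}_D(\beta)\bar e=\bar e\operatorname{Br}_D(\beta)\bar e=\sum_{t\in K_J/K}t\operatorname{Br}_D(a_t)\bar e ,$$
and similarly for $\beta'$. Thus the commuting idempotents $\operatorname{Br}_D(\beta)\bar e$ and $\operatorname{Br}_D(\beta')\bar e$ are congruent modulo the nilpotent ideal $\mathfrak r\,kK_J$. They are therefore equal. Summing over the $C$-conjugates of $e$ gives
$$\operatorname{Br}_D(\beta)=\operatorname{Br}_D(\beta')=\bar\beta',$$
where the last equality holds because $D\trianglelefteq J_H$.

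Now let $M\le J\le G$ be arbitrary, with matched blocks $\beta,\beta'$. We have ${}^\tau b\,g\,{}^\tau b=0$ for $g\notin G_0$. So $\beta=\sum_\tau{}^\tau b\,\beta\,{}^\tau b$ is supported on $J\cap G_0$, and likewise for $\beta'$. The case just treated, applied to $\beta b$ and $\beta'c$, gives $\operatorname{Br}_D(\beta)\bar c=\bar\beta'\bar c$.

Since $\mathbf X_J$ is defined over $\mathbb Z_p$, the same holds for every $\Gamma$-conjugate of the pair $(\beta,\beta')$. Hence $\operatorname{Br}_D(\beta)=\bar\beta'$. As $J_H=N_J(D)$, this gives $(\beta')^J=\beta$ by [Na, Theorem 4.14]. ∎

## 7. Proof of Theorem B

Over any commutative $\mathbb Z_p$-algebra, Theorem A gives the equivalence
$$\Phi_J(W)=\mathbf X\otimes_{\mathbb Z_pC}W,\qquad nh\cdot(x\otimes w)=n\,h(x)\otimes hw\quad(n\in N,\ h\in J_H).\tag{7.1}$$
Here $h(x)=(h,h)x$. The bijections are obtained by applying $\Phi_J$ to simple modules over $\overline{\mathbb Q}_p$ and over $k$.

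**Parts (1) and (2).** By (7.1), the functors commute with $H$-conjugation, restriction and change of coefficients. Change of coefficients includes Galois twisting and reduction of lattices. They commute with induction by adjunction.

The functor $\Phi_N$ sends each Galois conjugate of $\varphi$ to the same conjugate of $\theta$. Counting composition factors gives the degree formula.

Equivariance gives $\mathbb Q_p(\chi)=\mathbb Q_p(\chi')$. Over this field $\Phi_J$ is a linear equivalence, so the corresponding simple modules have isomorphic endomorphism algebras. This proves (2).

**Part (3).** Put $X_k=k\otimes\mathbf X$. By Theorem A(3), it is relatively $\delta H$-projective. We have $\Delta_G=\Delta_J\,\delta H$ and $\Delta_J\cap\delta H=\delta J_H$. So Mackey's formula gives $k\otimes\mathbf X_J\mid\operatorname{Ind}_{\delta J_H}^{J\times J_H}X_k$. For an indecomposable $kJ_H\tilde c$-module $W$, it follows that
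$$\Phi_J(W)\mid\operatorname{Ind}_{J_H}^J(X_k\otimes_kW),\qquad W\mid X_k^*\otimes_k\operatorname{Res}_{J_H}\Phi_J(W).$$
By the first relation, a vertex of $W$ contains a vertex of $\Phi_J(W)$. By the second, it has no larger order. So every vertex of $W$ is a vertex of $\Phi_J(W)$.

The defect groups of a block are the vertices of largest order of its indecomposable modules. So corresponding blocks have a common defect group.

The characters $\theta$ and $\varphi$ are the only irreducible Brauer characters in their blocks, so they have height zero. Hence $\chi(1)_p/\chi'(1)_p=|N:C|_p=|J:J_H|_p$, and heights are preserved.

**Part (4).** We recall the definition from [NSV, Definition 1.5] and [Ch1, §1]; for Brauer characters the projective representations are taken over $k$.

The relation first imposes conditions on groups. It requires $G_{\chi^{\mathcal H}}=JH_{\chi'^{\mathcal H}}$, $C_G(J)\le H$, and $(H\times\mathcal H)_\chi=(H\times\mathcal H)_{\chi'}$. It also requires a common defect group $D_1$ of the two blocks with $N_J(D_1)\le H$.

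It then requires projective representations $\mathcal P$ of $G_\chi$ and $\mathcal P'$ of $H_{\chi'}$, associated with $\chi$ and $\chi'$, such that:

* (i) their factor sets agree on $H_{\chi'}$;
* (ii) they give the same scalars on $C_G(J)$;
* (iii) for each $a\in(H\times\mathcal H)_\chi$, the same function $\mu_a$ on $G_\chi/J$ satisfies $\mathcal P^a\sim\mu_a\mathcal P$ and $\mathcal P'^a\sim\mu_a\mathcal P'$;
* (iv) for $J\le J_1\le G_\chi$, the correspondence $\mathcal Q\otimes\mathcal P'\mapsto\mathcal Q\otimes\mathcal P$ of irreducible representations of $J_1\cap H$ and $J_1$ agrees with block induction.

The first three group conditions follow from (1) and $D\le J$. A common defect group $D_1$ exists by (3), and it contains $D\trianglelefteq J_H$. By (F1), $D_1\cap M=D$, so $N_G(D_1)\le H$.

Choose $\mathcal P'$, acting on a space $W$. On $\Phi_J(W)$ define
$$\mathcal P(ny)(x\otimes w)=n\,y(x)\otimes\mathcal P'(y)w\qquad(n\in N,\ y\in H_{\chi'}).$$
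This is well defined because the factor set of $\mathcal P'$ is inflated from $H_{\chi'}/J_H$. It is associated with $\chi$ and satisfies (i). Condition (ii) follows from Theorem A(2), since $C_G(J)\le C_H(N)$.

For $a=(h,\tau)$, the relation $\mathcal P'^a\sim\mu_a\mathcal P'$ says that some $\tau$-semilinear bijection $\psi$ of $W$ satisfies
$$\psi\,\mathcal P'(hyh^{-1})\,\psi^{-1}=\mu_a(y)\mathcal P'(y).$$
The $\tau$-semilinear bijection $x\otimes w\mapsto h^{-1}(x)\otimes\psi(w)$ satisfies the same identity for $\mathcal P$. This gives (iii).

Finally $\mathcal Q\otimes\mathcal P\cong\Phi_{J_1}(\mathcal Q\otimes\mathcal P')$ by (7.1), so (iv) is Theorem A(4).

For ordinary characters, [NSV] asks for matrices over $\mathbb Q^{\rm ab}$ and factor sets consisting of roots of unity. Choose $\mathcal P'$ in this way. Then $\mathcal P$ lifts to a representation of a finite central extension, so it can be written over $\mathbb Q^{\rm ab}$ in a suitable basis. A change of basis does not affect (i)–(iv). ∎

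## 8. The choice of bimodule for $p=2$

For odd $p$ there is a unique admissible $D$-bimodule. For $p=2$ there may be several, and the one of determinant one can be the wrong choice.

Let $G=F\rtimes\langle x\rangle$, where $F$ is extraspecial of order $27$ and exponent $3$, and $x\in\mathrm{SL}_2(3)$ has order $4$. Put $D=\langle x^2\rangle$ and $N=M=FD$. Let $b$ be the block above a character $\vartheta\in\operatorname{Irr}(F)$ of degree $3$. Then $H=Z(F)\times\langle x\rangle$.

Every extension of $\vartheta$ to $G$ has absolute value $1$ on $x,x^2,x^3$. So it restricts to $\langle x\rangle$ as the regular character minus a linear character. Thus $\operatorname{Irr}(b)=\{\chi_+,\chi_-\}$ with $\chi_\pm(x^2)=\pm1$, and the extensions of $\chi_+$ take the values $\pm\sqrt{-1}$ at $x$.

The character $\psi\in\operatorname{Irr}(c)$ that is trivial on $D$ has extensions with values in an unramified extension of $\mathbb Q_2$. So Theorem B forces $\chi_-'=\psi$.

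The admissible bimodule of determinant one, however, has $W=\mathcal O$, and so is a $2$-permutation module. It sends $\psi$ to a character with non-negative value at $x^2$, namely $\chi_+$. It therefore cannot be used in Theorem A.
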